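\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumitem,hyperref}
\setenumerate[0]{label=(\roman*)}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\ext}{\mathsf{ext}}
\DeclareMathOperator{\Ho}{\mathsf H}
\DeclareMathOperator{\ho}{\mathsf h}
\DeclareMathOperator{\rank}{\mathsf{rank}}
\DeclareMathOperator{\pr}{\mathsf{pr}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\VB}{\mathsf{VB}}
\DeclareMathOperator{\res}{\mathsf{res}}
\newcommand{\D}{\mathsf D}
\newcommand{\PP}{\mathsf P}
\newcommand{\IC}{\mathbb C}
\newcommand{\reg}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
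\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\oG}{\overline G}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\rho}{\varrho}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stability and Moduli of Tautological Bundles]{Stability and Moduli of Tautological Bundles on Symmetric Products of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krug showed that $E\mapsto E^{[n]}$ embeds the moduli space of stable bundles on a curve $X$ into the moduli space of stable bundles on $X^{(n)}$, provided that rank and degree are coprime and the slope lies outside $[-1,n-1]$. We treat every rank and every degree. For slopes outside $(-1,n-1)$, we obtain a closed embedding of the whole moduli space of semistable bundles. For slopes inside this interval, we prove that $E^{[n]}$ is stable if and only if $E$ has no sections and its Serre dual defines a stable coherent system for an explicit parameter. The map then extends to a closed embedding of a moduli space of coherent systems. We determine all ranks and degrees in which stable tautological bundles exist. Finally, we give a formula for all extension groups of tautological bundles. It implies that, in positive genus, $E^{[n]}$ determines $E$ for every vector bundle $E$.
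\end{abstract}

\maketitle

\section{Introduction}

Tautological bundles on symmetric products of curves go back to Schwarzenberger \cite{Sch} and Mattuck \cite{Mat}. Their stability is the subject of \cite{Mis,BN13,BD,Kstab,Kdisc}, and their deformations are the subject of \cite{Kext}.

Let $X$ be a smooth complex projective curve of genus $g\ge1$ with canonical bundle $\omega$, and let $n\ge2$. The points of the symmetric product $X^{(n)}$ are the effective divisors $\xi$ of degree $n$. A vector bundle $E$ of rank $r$, degree $d$ and slope $\mu=d/r$ on $X$ gives rise to the tautological bundle $E^{[n]}$ of rank $nr$ on $X^{(n)}$, with fibre $\Ho^0(E_{|\xi})$ at $\xi$. Stability on $X^{(n)}$ means slope stability for the ample divisor $H=x+X^{(n-1)}$. We write $\cM_X(r,d)\subset\oM_X(r,d)$ for the moduli spaces of stable and semistable bundles on $X$, and $\cM_{X^{(n)}}\subset\oM_{X^{(n)}}$ for those of stable bundles and Gieseker semistable sheaves on $X^{(n)}$. Krug \cite[Thm.\ 1.2]{Kext} proved that
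\[
\phi\colon\cM_X(r,d)\to\cM_{X^{(n)}}\quad,\quad[E]\mapsto[E^{[n]}]
\]
is a closed embedding if $\gcd(r,d)=1$ and $\mu\notin[-1,n-1]$. In this paper, we remove both hypotheses. We leave out $g=0$, where $\oM_X(r,d)$ is at most a point.

The first task is to find out where $\phi$ is defined. The question which bundles of slope $\mu\in[-1,n-1]$ have a (semi)stable tautological bundle is raised in \cite[Sect.\ 1]{Kdisc}. The answer was known for line bundles and $n=2$ by Biswas and Nagaraj \cite{BN13}. It was also known that a section of $E$ destabilises $E^{[n]}$ if $\mu<n-1$; see \cite[Sect.\ 3]{Kstab}. The general answer involves the coherent system
\[
\Lambda_E:=\bigl(E^\vee\otimes\omega,\ \Ho^0(E^\vee\otimes\omega)\bigr)\,;
\]
see Section \ref{subsect:cs} for the terminology.

\begin{theorem}\label{thm:stab}
Let $E$ be a vector bundle of slope $\mu\in[-1,n-1]$ on $X$.
\begin{enumerate}
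\item Let $-1<\mu<n-1$ and $\alpha=\frac{n-1-\mu}{\mu+1}$. Then $E^{[n]}$ is (semi)stable if and only if $\Ho^0(E)=0$ and $\Lambda_E$ is $\alpha$-(semi)stable.
\item Let $\mu=n-1$. Then $E^{[n]}$ is stable if and only if $E$ is stable and $\Ho^0(E)=0$.
\item Let $\mu=-1$. Then $E^{[n]}$ is stable if and only if $E$ is stable and $\Ho^0(E^\vee)=0$.
\end{enumerate}
\end{theorem}

Together with the result of \cite{Kstab}, recalled in Theorem \ref{thm:Krug}, this gives a criterion for stability and for semistability of every tautological bundle. For example, for a line bundle $L$, the bundle $L^{[n]}$ fails to be stable exactly if $L$ is effective of degree at most $n-1$, or $L\cong\reg_X(-x)$ for some $x\in X$.

Let $\oG(\alpha;r,e,k)$ be the projective moduli space of $\alpha$-semistable coherent systems of rank $r$ and degree $e$ with $k$ sections. It is empty for $k<0$. Our main result is the following.

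\begin{theorem}\label{thm:main}
Let $r\ge1$ and $d\in\mathbb Z$ be arbitrary, and $\mu=d/r$.
\begin{enumerate}
\item If $\mu\notin(-1,n-1)$, then $[E]\mapsto[E^{[n]}]$ defines a closed embedding
\[
\oM_X(r,d)\hookrightarrow\oM_{X^{(n)}}\,.
\]
\item If $\mu\in(-1,n-1)$ and $\alpha=\frac{n-1-\mu}{\mu+1}$, there is a closed embedding
\[
\oG\bigl(\alpha;\,r,\,2r(g-1)-d,\,r(g-1)-d\bigr)\hookrightarrow\oM_{X^{(n)}}
\]
which sends $[\Lambda_E]$ to $[E^{[n]}]$ for every $E$ of rank $r$ and degree $d$ with $E^{[n]}$ semistable.
\item Let $\cU(r,d)\subset\cM_X(r,d)$ be the open subscheme where $E^{[n]}$ is stable. Then the morphism $\phi\colon\cU(r,d)\to\cM_{X^{(n)}}$ is always a locally closed embedding. It is a closed embedding if $\mu\notin(-1,n-1)$.
\end{enumerate}
\end{theorem}

These are embeddings of schemes, also at the strictly semistable points. For $\mu\in(-1,n-1)$, the image of $\cU(r,d)$ need not be closed in $\cM_{X^{(n)}}$; see Remark \ref{rem:notclosed}. So the source has to be enlarged as in (ii). We can also say exactly when $\cU(r,d)$ is empty.

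\begin{theorem}\label{thm:exist}
Assume that $\cM_X(r,d)\neq\emptyset$, that is, $g\ge2$ or $\gcd(r,d)=1$. Then $\cU(r,d)$ is empty if and only if
\[
g-1<\mu\le n-1\,,\qquad\text{or}\qquad n>g^2\ \text{ and }\ g-2+\frac{g(g-1)}{n-g}\le\mu<g-1\,.
\]
\end{theorem}

In the first range, $E$ has a section by Riemann--Roch, as observed in \cite{Kdisc}. The second range is detected neither by sections of $E$ nor by the Bogomolov inequality studied there.

The proof of the embedding theorem in \cite{Kext} rests on a spectral sequence converging to $\Ext^*(E^{[n]},F^{[n]})$. Our proof does not need these groups, but we can replace the spectral sequence by a formula. Let $N$ be the dual of the kernel of $\Ho^0(\omega)\otimes\reg_X\to\omega$. It has rank $g-1$. Let $\varepsilon_k\in\Ext^1(\omega\otimes\wedge^kN,\wedge^{k-1}N)$ be the class of the Koszul sequence
\begin{equation}\label{eq:Koszul}
0\to\wedge^{k-1}N\to\omega\otimes\wedge^k\Ho^1(\reg_X)\to\omega\otimes\wedge^kN\to0\,.
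\end{equation}
Regarding $\Ho^1(F)$ as the dual of $\Hom(F,\omega)$, we define
\[
\partial_k\colon\Hom(E,F\otimes\wedge^kN)\to\Ext^1(E,\wedge^{k-1}N)\otimes\Ho^1(F)\quad,\quad\partial_k(f)(t)=\varepsilon_k\circ(t\otimes\id)\circ f\,.
\]

\begin{theorem}\label{thm:Ext}
For all vector bundles $E,F$ on $X$, the graded vector space $\Ext^*(E^{[n]},F^{[n]})$ is isomorphic to the cohomology of
\[
\bigoplus_{k=0}^{n-1}\Ext^*(E,F\otimes\wedge^kN)[-k]\ \oplus\ \bigoplus_{k=0}^{n-2}\bigl(\Ext^*(E,\wedge^kN)\otimes\Ho^*(F)\bigr)[-k]
\]
with respect to the differential whose only components are $\partial_1,\dots,\partial_{n-1}$.
\end{theorem}

The same computation gives the following.

\begin{cor}\label{cor:faithful}
For all vector bundles $E,F$ on $X$, the natural map $\Ext^*(E,F)\to\Ext^*(E^{[n]},F^{[n]})$ is injective. Moreover, $E^{[n]}\cong F^{[n]}$ implies $E\cong F$.
\end{cor}

For $g=1$, this is due to Krug and Rennemo \cite{KR}. For $g\ge2$, injectivity on $\Ext^1$ was known for $E=F\ne\reg_X$ simple \cite{Kext}. The second assertion was known under a bound on the Harder--Narasimhan slopes \cite{BN12,BN16}, and the general case is mentioned as open in \cite[Sect.\ 1]{Kquot}.

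Our main tool is restriction to the curves $X+D\subset X^{(n)}$, where $\deg D=n-1$. Such restrictions are used for tautological bundles in \cite{Kstab}, and for Picard bundles on Jacobians in \cite{EL,HP}. For $-1<\mu<n-1$, the restriction of $E^{[n]\vee}$ has slope between $0$ and $1$ and is an extension by a trivial bundle. Extensions of this kind were studied by Brambila-Paz, Grzegorczyk and Newstead \cite{BGN}. The new point is that the stability of this extension is equivalent to that of a coherent system, which can be recovered from it functorially.

\section{Preliminaries}

\subsection{Notation and conventions}

We keep the assumptions $g\ge1$ and $n\ge2$. A subbundle is a subsheaf with locally free quotient, and $E_{|x}$ is the fibre of $E$ at $x$. We write $\VB(Y)$ for the category of vector bundles on a variety $Y$, and $\D(Y)$ for its bounded derived category. The projections of $X\times X$ are $\pr_1$ and $\pr_2$, and its diagonal is $\Delta$. The projections of $X\times X^{(n)}$ to $X$ and $X^{(n)}$ are $q$ and $p$, respectively.

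\subsection{Tautological bundles}\label{subsect:taut}

Let $\Xi\subset X\times X^{(n)}$ be the universal divisor. It is isomorphic to $X\times X^{(n-1)}$. We have $E^{[n]}=p_*(q^*E\otimes\reg_\Xi)$, and this is an exact functor of $E$.

\begin{theorem}[Krug \cite{Kstab}]\label{thm:Krug}
If $E^{[n]}$ is (semi)stable, so is $E$. If $E$ is semistable with $\mu(E)\notin(-1,n-1)$, then $E^{[n]}$ is semistable. If $E$ is stable with $\mu(E)\notin[-1,n-1]$, then $E^{[n]}$ is stable.
\end{theorem}

For $D\in X^{(n-1)}$, let $\iota_D\colon X\to X^{(n)}$ be the map $y\mapsto y+D$, and write $\cG_D:=\iota_D^*\cG$ for a sheaf $\cG$ on $X^{(n)}$. The curve $\iota_D(X)$ has class $H^{n-1}$. Since $\Xi\to X^{(n)}$ is finite, a given closed subset of codimension at least two is disjoint from $\iota_D(X)$ for general $D$. Hence, if $A$ is a saturated subsheaf of a vector bundle $\cG$, then $A_D\subset\cG_D$ is a subbundle of the same rank and degree as $A$ for general $D$. In particular, $\cG$ is (semi)stable if $\cG_D$ is (semi)stable for general $D$. Note that, for general $\xi\in X^{(n)}$, all the divisors $\xi-y$ with $y\in\xi$ are general.

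The pull-back of $\Xi$ along $\id\times\iota_D$ is $\Delta+D\times X$. For reduced $D$, this gives
\begin{equation}\label{eq:glue}
E^{[n]}_D=\Bigl\{(s,(v_x))\in E\oplus\bigoplus_{x\in D}E_{|x}\otimes\reg\ \Big|\ s(x)=v_x(x)\text{ for all }x\in D\Bigr\}\,.
\end{equation}
The two projections yield exact sequences, functorial in $E$,
\begin{gather}
0\to E(-D)\to E^{[n]}_D\to\bigoplus_{x\in D}E_{|x}\otimes\reg\to0\,,\label{eq:a}\\
0\to\bigoplus_{x\in D}E_{|x}\otimes\reg(-x)\to E^{[n]}_D\to E\to0\,.\label{eq:b}
\end{gather}
In particular, $\mu(E^{[n]})=(\mu(E)-n+1)/n$. At a point $y\notin D$, the fibre of $E^{[n]}_D$ is $E_{|y}\oplus\bigoplus_{x\in D}E_{|x}$. There, the first map of \eqref{eq:a} is the inclusion of $E_{|y}$, and the last map of \eqref{eq:b} is the projection to it.

Let $\mathsf K$ be the subgroup of the Grothendieck group of $X^{(n)}$ generated by $\reg$ and the tautological bundles.

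\begin{lemma}\label{lem:Hilb}
Two vector bundles of the same slope whose classes lie in $\mathsf K$ have the same reduced Hilbert polynomial.
\end{lemma}

\begin{proof}
Put $t=m+1-g$. The K\"unneth formula gives $\chi(\reg(mH))=\binom{t+n-1}n$ and $\chi(E^{[n]}(mH))=(rt+d)\binom{t+n-2}{n-1}$. So the formula
\[
\chi(\cG(mH))=\binom{t+n-2}{n-1}\Bigl(\frac{t+n-1}n\rank\cG+\deg\cG\Bigr)
\]
holds for the generators of $\mathsf K$. Both sides are additive in $\cG$.
\end{proof}

\subsection{Coherent systems}\label{subsect:cs}

A \emph{coherent system} of type $(r,e,k)$ is a pair $\Lambda=(F,W)$ of a vector bundle $F$ of rank $r$ and degree $e$ on $X$ and a subspace $W\subset\Ho^0(F)$ of dimension $k$. A morphism is a map of bundles which respects the subspaces. For a rational number $\alpha>0$, the \emph{$\alpha$-slope} is $\mu_\alpha(\Lambda)=(e+\alpha k)/r$. A subbundle $S\subset F$ with quotient $Q$ gives an exact sequence
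\begin{equation}\label{eq:subquot}
0\to(S,W_S)\to(F,W)\to(Q,W_Q)\to0\,,
\end{equation}
where $W_S=W\cap\Ho^0(S)$ and $W_Q=W/W_S$. The system $\Lambda$ is \emph{$\alpha$-stable} if $\mu_\alpha(S,W_S)<\mu_\alpha(\Lambda)$ for all subbundles $0\ne S\ne F$. It is \emph{$\alpha$-semistable} if the weak inequalities hold.

We use the following facts from \cite{KN,LP}; see also \cite[Sect.\ 2]{BGMN}. The $\alpha$-semistable systems of a fixed $\alpha$-slope form an abelian category of finite length which is closed under extensions. Its simple objects are the $\alpha$-stable systems. Both conditions are open in families. The moduli stack of $\alpha$-semistable systems of type $(r,e,k)$ is the quotient stack of a scheme of finite type by a reductive group, and this action has a projective good quotient $\oG(\alpha;r,e,k)$. The closed orbits correspond to the polystable objects, that is, to the direct sums of stable objects of the same slope. The analogous facts hold for Gieseker semistable sheaves; see \cite[Ch.\ 4]{HL}.

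\subsection{Morphisms of moduli spaces induced by exact functors}

The following lemma is of a kind familiar from Luna's theory of \'etale slices \cite{Luna}.

\begin{lemma}\label{lem:unram}
Let $\fM$ and $\fM'$ be quotient stacks of schemes of finite type by reductive groups, with good quotients $\pi\colon\fM\to M$ and $\pi'\colon\fM'\to M'$. Let $f\colon\fM\to\fM'$ be a morphism, and let $z\in\fM$ be a closed point such that $f(z)$ is closed. Assume that $f$ is bijective on the automorphism group of $z$ and injective on its first order deformations. Then the induced morphism $M\to M'$ is injective on the tangent space at $\pi(z)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the common automorphism group, which is reductive. Let $\mathcal J$ and $\mathcal I$ be the ideal sheaves of the closed orbits $z$ and $f(z)$. Their graded pieces $\mathcal J^j/\mathcal J^{j+1}$ and $\mathcal I^j/\mathcal I^{j+1}$ are representations of $\Gamma$. For $j=1$, they are dual to the spaces of first order deformations. Thus $\mathcal I^j/\mathcal I^{j+1}\to\mathcal J^j/\mathcal J^{j+1}$ is surjective for $j=1$, hence for all $j$. It remains surjective on $\Gamma$-invariants.

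Put $J_j=\pi_*\mathcal J^j$ and $I_j=\pi'_*\mathcal I^j$. Then $J_1$ and $I_1$ are the maximal ideals of $\pi(z)$ and of its image. As $\pi_*$ and $\pi'_*$ are exact, $I_1/I_j\to J_1/J_j$ is surjective for all $j$. Over an affine neighbourhood of $\pi(z)$, the algebra $\bigoplus_jJ_j$ is the ring of invariants of a Rees algebra, so it is finitely generated. Therefore $J_j\subset J_1^2$ for $j\gg0$, and $I_1\to J_1/J_1^2$ is surjective.
\end{proof}

Let $\cA$ be the category of semistable bundles of a fixed slope on $X$, or of $\alpha$-semistable coherent systems of a fixed $\alpha$-slope. Let $\Phi\colon\cA\to\VB(X^{(n)})$ be an exact $\IC$-linear functor. A first order deformation of $A\in\cA$ is the same as an extension of $A$ by itself. We say that $\Phi$ \emph{works in families} if it extends to families, compatibly with base change, and the resulting map on first order deformations is given by applying $\Phi$ to these extensions. This holds for $E\mapsto E^{[n]}$; see the proof of \cite[Prop.\ 2.1]{Kext}. A \emph{retraction} of $\Phi$ is a collection of maps $\rho\colon\Hom(\Phi A,\Phi B)\to\Hom(A,B)$ which is compatible with composition and satisfies $\rho(\Phi f)=f$.

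\begin{prop}\label{prop:crit}
Assume that $\Phi$ works in families, has a retraction, and sends stable objects to stable bundles. Let $\Phi'$ be either $\Phi$ or $A\mapsto\Phi(A)^\vee$, and assume that all non-zero bundles $\Phi'(A)$ have the same reduced Hilbert polynomial. Then $\Phi'$ induces a closed embedding of the moduli space of objects of $\cA$ of any fixed type into $\oM_{X^{(n)}}$.
\end{prop}

\begin{proof}
By exactness, $\Phi'(A)$ is Gieseker semistable, and its Jordan--H\"older factors are the images of those of $A$. So we get morphisms of moduli stacks and of moduli spaces. The source is projective. Hence, it suffices to show injectivity on closed points and on tangent spaces.

The retraction sends isomorphisms to isomorphisms, so non-isomorphic stable objects have non-isomorphic images. This gives injectivity on closed points. It also shows that the image of a polystable object $\bigoplus A_i^{\oplus m_i}$ is polystable with the same automorphism group $\prod\mathrm{GL}_{m_i}$.

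Let $0\to A\to\widetilde A\to A\to0$ be an extension. If $s$ is a section of $\Phi\widetilde A\to\Phi A$, then $\rho(s)$ is a section of $\widetilde A\to A$. Thus $\Phi$ is injective on first order deformations. So is $\Phi'$, because a deformation of a vector bundle is trivial if and only if its dual is. We conclude by Lemma \ref{lem:unram}.
\end{proof}

\subsection{Two lemmas on bundles over the curve}

Both lemmas are standard.

\begin{lemma}\label{lem:diag}
There is a generator $\tau$ of $\Ho^1(\omega)$ with the following property. For every $G\in\VB(X)$, the connecting map $\Ho^0(G)\to\Ho^1(G\boxtimes\omega)$ of
\[
0\to G\boxtimes\omega\to(G\boxtimes\omega)(\Delta)\to\Delta_*G\to0\,,
\]
followed by the K\"unneth projection to $\Ho^0(G)\otimes\Ho^1(\omega)$, is $s\mapsto s\otimes\tau$.
\end{lemma}

\begin{proof}
By naturality with respect to $s\colon\reg\to G$, we only need to show that the map is non-zero for $G=\reg$. In this case, the K\"unneth projection is the restriction to $\{x\}\times X$. There, the sequence becomes $0\to\omega\to\omega(x)\to\reg_x\to0$, whose connecting map is non-zero.
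\end{proof}

From now on, we identify $\Ho^1(\omega)$ with $\IC$ by means of $\tau$.

\begin{lemma}\label{lem:gg}
Let $A\in\VB(X)$ be generically generated by its global sections.
\begin{enumerate}
\item We have $\deg A\ge0$, with equality only if $A$ is trivial.
\item We have $\deg A\ge\rank A-\ho^0(A^\vee)$.
\item If $\Ho^0(A^\vee)=0$, then $\ho^0(A)\le\deg A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an injection $\reg^{\oplus s}\to A$ with $s=\rank A$. The cokernel of the dual map $A^\vee\to\reg^{\oplus s}$ has length $\deg A$. This gives (i) and (ii). In (iii), let $A\neq0$. The injection is not an isomorphism, so some non-zero section of $A$ has a zero. It generates a line subbundle $L$ of positive degree, and $\ho^0(L)\le\deg L$ because $g\ge1$. The quotient $A/L$ again satisfies the hypotheses, so we conclude by induction on the rank.
\end{proof}

\section{Picard bundles of coherent systems}\label{sect:Picard}

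In this section, we fix a rational number $\alpha>0$ and put
\[
\lambda:=2g-1-n+\alpha g\,.
\]
Let $\cA_\alpha$ be the category of $\alpha$-semistable coherent systems of $\alpha$-slope $\lambda$. For a coherent system $\Lambda$ of type $(r,e,k)$, and for a bundle $A$ on $X$ or $X^{(n)}$, we set
\[
\theta(\Lambda):=e+\alpha k-\lambda r\quad,\quad\kappa(A):=(1+\alpha)\deg A-\alpha\rank A\,.
\]
Both functions are additive. They have the signs of $\mu_\alpha(\Lambda)-\lambda$ and of $\mu(A)-\frac\alpha{1+\alpha}$, respectively.

\subsection{The construction}

We call $\Lambda=(F,W)$ \emph{admissible} if $\Ho^1(F(D))=0$ for all $D\in X^{(n-1)}$. Quotients of admissible systems are admissible.

\begin{lemma}\label{lem:adm}
Every $\alpha$-semistable system $\Lambda$ with $\theta(\Lambda)\ge0$ is admissible.
\end{lemma}

\begin{proof}
Otherwise, there is a non-zero map $F\to\omega(-D)$. Its image is a line bundle $Q$ of degree at most $2g-1-n$. As $\omega$ is base point free and $D\ne0$, we have $\ho^0(Q)\le g-1$. So the quotient $(Q,W_Q)$ has $\alpha$-slope at most $\lambda-\alpha$, which contradicts semistability.
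\end{proof}

For admissible $\Lambda=(F,W)$, we define
\[
\PP(\Lambda):=p_*\bigl(q^*F(\Xi)\bigr)\big/\,W\otimes\reg\,.
\]
We have $\Ho^1(F(\xi))=0$ for all $\xi\in X^{(n)}$. Hence, $\PP(\Lambda)$ is a vector bundle on $X^{(n)}$ with fibres $\Ho^0(F(\xi))/W$, and $\PP$ is exact. The same formula defines $\PP$ for families, and it commutes with base change by the same vanishing. It also commutes with forgetting the $\IC[t]/t^2$-module structure of a first order deformation. So $\PP$ works in families.

\begin{lemma}\label{lem:Ptaut}
Let $\Lambda=(E^\vee\otimes\omega,W)$ be admissible. Then the class of $\PP(\Lambda)^\vee$ lies in $\mathsf K$. If $\Ho^0(E)=0$, then $\Lambda_E$ is admissible and $\PP(\Lambda_E)^\vee\cong E^{[n]}$, also in families.
\end{lemma}

\begin{proof}
Put $F=E^\vee\otimes\omega$. The relative dualising sheaf of the finite flat morphism $\Xi\to X^{(n)}$ is $q^*\omega\otimes\reg_\Xi(\Xi)$. So $p_*(q^*F\otimes\reg_\Xi(\Xi))\cong E^{[n]\vee}$, and we get an exact sequence
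\[
0\to\Ho^0(F)\otimes\reg\to p_*\bigl(q^*F(\Xi)\bigr)\to E^{[n]\vee}\to\Ho^1(F)\otimes\reg\to0\,.
\]
Since $\Ho^1(F)\cong\Ho^0(E)^\vee$, the assertions follow.
\end{proof}

\begin{lemma}\label{lem:Pres}
Let $\Lambda=(F,W)$ be admissible, let $D\in X^{(n-1)}$, and put $U=\Ho^0(F(D))/W$. There is an exact sequence, functorial in $\Lambda$,
\begin{equation}\label{eq:Pres}
0\to U\otimes\reg\to\PP(\Lambda)_D\to F(D)\otimes\omega^{-1}\to0\,.
\end{equation}
After tensoring by $\omega$, its connecting map $\Ho^0(F(D))\to U\otimes\Ho^1(\omega)=U$ is the quotient map. Furthermore, $\kappa(\PP(\Lambda))=\theta(\Lambda)$.
\end{lemma}

\begin{proof}
By base change, $\PP(\Lambda)_D$ is the quotient of $\pr_{2*}\bigl((F(D)\boxtimes\reg)(\Delta)\bigr)$ by $W\otimes\reg$. Push forward the sequence of Lemma \ref{lem:diag} for $G=F(D)$ along $\pr_2$. The higher direct images vanish, so we get the first two assertions. If $\Lambda$ has type $(r,e,k)$, then \eqref{eq:Pres} shows that $\PP(\Lambda)$ has degree $b=e+r(n+1-2g)$ and rank $b+rg-k$. Hence $\kappa(\PP(\Lambda))=b-\alpha(rg-k)=\theta(\Lambda)$.
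\end{proof}

\subsection{Stability}

\begin{prop}\label{prop:Pstab}
Let $\Lambda\ne0$ be admissible with $\theta(\Lambda)=0$. The following are equivalent.
\begin{enumerate}
\item $\Lambda$ is $\alpha$-(semi)stable.
\item $\PP(\Lambda)_D$ is (semi)stable for every $D\in X^{(n-1)}$.
\item $\PP(\Lambda)$ is (semi)stable.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (i). Put $\Lambda=(F,W)$ and $B=\PP(\Lambda)_D$, so that $\kappa(B)=0$. Let $A$ be a quotient bundle of $B$, and let $A_0\subset A$ be the saturation of the image of $U\otimes\reg$. By \eqref{eq:Pres}, we have $A/A_0=Q(D)\otimes\omega^{-1}$ for a quotient bundle $Q=F/S$. Put $U_Q=\Ho^0(Q(D))/W_Q$. We claim that
\begin{equation}\label{eq:claim}
\ho^0(A_0^\vee)\le\dim U_Q\,.
\end{equation}
A map $A_0\to\reg$ is determined by the linear form $\ell\in U^\vee$ which it induces. Let $B_S\subset B$ be the preimage of $S(D)\otimes\omega^{-1}$. It maps to $A_0$, so $\ell\colon U\otimes\reg\to\reg$ extends to $B_S$. This means that the push-out of
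\[
0\to U\otimes\reg\to B_S\to S(D)\otimes\omega^{-1}\to0
\]
along $\ell$ splits. By the description of the connecting map in Lemma \ref{lem:Pres}, the form $\ell$ vanishes on the image of $\Ho^0(S(D))$ in $U$. This image is the kernel of $U\to U_Q$, which proves \eqref{eq:claim}.

Lemma \ref{lem:Pres} for $(Q,W_Q)$ gives $\theta(Q,W_Q)=\kappa(A/A_0)-\alpha\dim U_Q$. Therefore
\begin{equation}\label{eq:three}
\kappa(A)=\deg A_0+\alpha\bigl(\deg A_0-\rank A_0+\dim U_Q\bigr)+\theta(Q,W_Q)\,.
\end{equation}
The bundle $A_0$ is generically generated. So the first two terms are non-negative by Lemma \ref{lem:gg} and \eqref{eq:claim}. The third is non-negative because $\Lambda$ is semistable. Hence $B$ is semistable.

Let $\Lambda$ be stable and $\kappa(A)=0$. Then all three terms of \eqref{eq:three} vanish. The first two give $\rank A_0=\dim U_Q$, and the third gives $Q=0$ or $Q=F$. Thus $A=0$ or $A=B$, so $B$ is stable. This proves (ii).

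We saw in Section \ref{subsect:taut} that (ii) implies (iii).

Finally, let $\Lambda$ be not $\alpha$-stable. Choose a subbundle $0\ne S\ne F$ for which $\mu_\alpha(S,W_S)$ is maximal. Then $(S,W_S)$ is $\alpha$-semistable with $\theta(S,W_S)\ge0$, so it is admissible by Lemma \ref{lem:adm}. Apply $\PP$ to \eqref{eq:subquot}. Both outer terms are non-zero by \eqref{eq:Pres}. So $\PP(S,W_S)$ is a proper non-zero subbundle of $\PP(\Lambda)$ with $\kappa(\PP(S,W_S))=\theta(S,W_S)\ge0$. The inequality is strict if $\Lambda$ is not $\alpha$-semistable. Hence (iii) implies (i).
\end{proof}

\subsection{Recovering the coherent system}

\begin{prop}\label{prop:retr}
The functor $\PP\colon\cA_\alpha\to\VB(X^{(n)})$ has a retraction.
\end{prop}

\begin{proof}
Fix $D\in X^{(n-1)}$, and let $\Lambda=(F,W)\in\cA_\alpha$. We first show that $\Ho^0(\PP(\Lambda)_D)=U$. Let $s$ be a section of $\PP(\Lambda)_D$, and regard its image in $F(D)\otimes\omega^{-1}$ as a map $\bar s\colon\omega\to F(D)$. For $\eta\in\Ho^0(\omega)$, the section $\bar s(\eta)$ lifts to the section $s\otimes\eta$ of $\PP(\Lambda)_D\otimes\omega$. So it is killed by the connecting map, which means $\bar s(\eta)\in W\subset\Ho^0(F)$. As $\omega$ is globally generated, $\bar s$ factors through $F$ and defines a morphism $(\omega,\Ho^0(\omega))\to\Lambda$. The source is $\alpha$-stable of $\alpha$-slope $\lambda+n-1>\lambda$. Hence $\bar s=0$, as required.

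Now let $f\colon\PP(F,W)\to\PP(F',W')$ be a morphism. By what we just proved, $\iota_D^*f$ preserves the first terms of the sequences \eqref{eq:Pres}. So it induces a map on the last terms, and hence a map $\rho(f)\colon F\to F'$. The spaces $W$ and $W'$ are the kernels of the connecting maps of Lemma \ref{lem:Pres}, so $\rho(f)$ sends $W$ to $W'$. By construction, $\rho$ is compatible with composition and left inverse to $\PP$.
\end{proof}

\begin{cor}\label{cor:Pemb}
If $e+\alpha k=\lambda r$, then $\Lambda\mapsto\PP(\Lambda)^\vee$ defines a closed embedding $\oG(\alpha;r,e,k)\hookrightarrow\oM_{X^{(n)}}$.
\end{cor}

\begin{proof}
For $0\ne\Lambda\in\cA_\alpha$, the bundles $\PP(\Lambda)^\vee$ all have slope $-\frac\alpha{1+\alpha}$. By Lemmas \ref{lem:Hilb} and \ref{lem:Ptaut}, they have the same reduced Hilbert polynomial. Propositions \ref{prop:Pstab} and \ref{prop:retr} give the remaining hypotheses of Proposition \ref{prop:crit}.
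\end{proof}

\section{The case of slope $\mu\notin\{-1,n-1\}$}

\subsection{Slopes outside the critical interval}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\mu>n-1$ and for $\mu<-1$]
Fix a reduced divisor $D\in X^{(n-1)}$. Let $E,F$ be semistable of slope $\mu$, and let $f\colon E^{[n]}\to F^{[n]}$ be a morphism. If $\mu>n-1$, then $\Hom(E(-D),\reg)=0$. So, by \eqref{eq:a}, the map $\iota_D^*f$ restricts to a map $E(-D)\to F(-D)$. If $\mu<-1$, then $\Hom(\reg(-x),F)=0$. So, by \eqref{eq:b}, the map $\iota_D^*f$ descends to a map $E\to F$. In both cases, we get a retraction of $E\mapsto E^{[n]}$.

By Theorem \ref{thm:Krug} and Lemma \ref{lem:Hilb}, Proposition \ref{prop:crit} applies and gives part (i). Part (iii) follows since $\cU(r,d)$ is the preimage of $\cM_{X^{(n)}}$.
\end{proof}

\subsection{Slopes in the interior of the critical interval}

Let $-1<\mu<n-1$ and $\alpha=\frac{n-1-\mu}{\mu+1}$. Put $e=2r(g-1)-d$ and $k=r(g-1)-d$. Then
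\begin{equation}\label{eq:slope}
\frac{e+\alpha k}r=2g-2-\mu+\alpha g-\alpha(\mu+1)=\lambda\,.
\end{equation}
If $E$ has rank $r$ and degree $d$, and $\Ho^0(E)=0$, then $\Lambda_E$ has type $(r,e,k)$.

\begin{proof}[Proof of Theorem \ref{thm:stab}(i)]
The slope of $E^{[n]}$ is negative and $\Ho^0(E)\subset\Ho^0(E^{[n]})$. So $\Ho^0(E)=0$ is necessary for semistability. If it holds, then $E^{[n]}\cong\PP(\Lambda_E)^\vee$ by Lemma \ref{lem:Ptaut}, and $\theta(\Lambda_E)=0$ by \eqref{eq:slope}. Now apply Proposition \ref{prop:Pstab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $-1<\mu<n-1$]
Part (ii) follows from Corollary \ref{cor:Pemb}, Lemma \ref{lem:Ptaut} and Theorem \ref{thm:stab}(i).

A system $(F,W)$ of type $(r,e,k)$ with $\Ho^1(F)=0$ has $W=\Ho^0(F)$, because $k=\chi(F)$. By cohomology and base change, the same holds in families. So $E\mapsto\Lambda_E$ identifies the stack of bundles with $\Ho^0(E)=0$ with an open substack of the stack of coherent systems. By Theorem \ref{thm:stab}(i), it therefore identifies $\cU(r,d)$ with the open subscheme of $\oG(\alpha;r,e,k)$ of $\alpha$-stable systems with $\Ho^1(F)=0$. The embedding of part (ii) restricts to $\phi$ on this subscheme by Lemma \ref{lem:Ptaut}. This proves part (iii).
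\end{proof}

\begin{remark}\label{rem:notclosed}
Let $r=1$ and $0\le d\le\min\{g-1,n-2\}$. Then $\cU(1,d)$ is the variety of non-effective line bundles of degree $d$, which is not proper. All coherent systems of rank one are $\alpha$-stable. So the projective scheme $\oG(\alpha;1,e,k)$ embeds into $\cM_{X^{(n)}}$, and $\phi(\cU(1,d))$ is not closed. In other words, these tautological bundles specialise to stable bundles which are not tautological.
\end{remark}

\section{The case of slope $\mu\in\{-1,n-1\}$}

If $E$ is stable of slope $-1$ or $n-1$, then $E^{[n]}$ is semistable by Theorem \ref{thm:Krug}. We determine its Jordan--H\"older factors.

\subsection{Stable bundles of slope $n-1$}

\begin{prop}\label{prop:top}
Let $E$ be stable of slope $n-1$. Then $\Ho^0(E)\otimes\reg$ is a subbundle of $E^{[n]}$, and the quotient is stable of slope $0$, or zero.
\end{prop}

\begin{proof}
The first assertion holds because $\Ho^0(E(-\xi))=0$ for all $\xi\in X^{(n)}$. For the second, it suffices to show that every saturated subsheaf $A\subsetneq E^{[n]}$ of degree $0$ has rank at most $\ho^0(E)$.

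Let $\xi$ be general. There is a point $y\in\xi$ such that the summand $E_{|y}$ of $E^{[n]}_{|\xi}$ is not contained in $A_{|\xi}$. Put $D=\xi-y$. Then $A'=A_D\cap E(-D)$ is a proper subsheaf of the stable bundle $E(-D)$ of degree $0$. So $A'=0$ or $\deg A'<0$. By \eqref{eq:a}, the sheaf $A_D/A'$ embeds into a trivial bundle, so its degree is at most $0$. As $\deg A_D=0$, we get $A'=0$. Thus $A_D$ is a subsheaf of degree $0$ of a trivial bundle, and hence trivial. By \eqref{eq:b}, we obtain $\rank A\le\ho^0(E^{[n]}_D)\le\ho^0(E)$.
\end{proof}

\subsection{Stable bundles of slope $-1$}

Let $\cT=\reg_X^{[n]}/\reg$ be the quotient by the constant functions. It is a vector bundle of rank $n-1$ and slope $-1$. As $g\ge1$, the line bundles $\reg_X(-x)$ for $x\in X$ are pairwise non-isomorphic.

\begin{lemma}\label{lem:T}
The bundle $\cT$ is stable.
\end{lemma}

\begin{proof}
For reduced $\xi$ and $x\in\xi$, let $1_x\in\cT_{|\xi}$ be the class of the characteristic function of $x$. The constants split \eqref{eq:b} for $E=\reg$. So $\cT_D\cong\bigoplus_{x\in D}\reg(-x)$ for reduced $D$, and away from $D$ the summand $\reg(-x)$ is spanned by $1_x$. In particular, $\cT$ is semistable.

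Let $0\ne A\subset\cT$ be saturated of slope $-1$. For general $D$, the subbundle $A_D$ is the sum of some of the summands $\reg(-x)$. Hence, for general $\xi$, we have $1_x\in A_{|\xi}$ for some $x\in\xi$. The variety $\Xi$ of pairs $(x,\xi)$ is irreducible and finite over $X^{(n)}$. So the same holds for all $x\in\xi$, and $A=\cT$.
\end{proof}

\begin{prop}\label{prop:bottom}
Let $E$ be stable of rank $r$ and slope $-1$, and let $h=\ho^0(E^\vee)$. There is a surjection $E^{[n]}\to\cT^{\oplus h}$ whose kernel is stable of slope $-1$.
\end{prop}

\begin{proof}
A basis of $\Ho^0(E^\vee)$ gives a map $E\to\reg^{\oplus h}$, and hence a map $E^{[n]}\to\cT^{\oplus h}$. Suppose that $E$ is not of the form $\reg(-x)$. By stability, every non-zero map $E\to\reg$ is then surjective. So $E\to\reg^{\oplus h}$ is surjective, and so is $E^{[n]}\to\cT^{\oplus h}$. If $E=\reg(-x)$, then $h=1$, and surjectivity holds because $\Ho^0(\reg_\xi)$ is spanned by the constants and the ideal of $x$. In both cases $h\le r$. So the kernel has rank $nr-(n-1)h>0$ and slope $-1$. It remains to show that every saturated subsheaf $0\ne A\subset E^{[n]}$ of slope $-1$ has at least this rank.

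Let $\xi$ be general. Choose $y\in\xi$ such that $A_{|\xi}\to E_{|y}$ is non-zero, and put $D=\xi-y$. The bundle $A_D$ and the terms of \eqref{eq:b} lie in the abelian category of semistable bundles of slope $-1$, in which $E$ is simple. So the non-zero map $A_D\to E$ is surjective. Hence $K=\bigoplus_{x\in D}E_{|x}\otimes\reg(-x)$ surjects onto $C=E^{[n]}_D/A_D$. It follows that $C\cong\bigoplus_{x\in D}\reg(-x)^{\oplus a_x}$, where $a_x$ is the dimension of the subspace
\[
\Hom(C,\reg(-x))\subset\Hom(K,\reg(-x))=E_{|x}^\vee\,.
\]
Let $\ell$ lie in this subspace. It extends to a map $f\colon E^{[n]}_D\to\reg(-x)\subset\reg$. In the notation of \eqref{eq:glue}, the map $(s,v)\mapsto\ell(v_x)-f(s,v)$ from $E^{[n]}_D$ to $\reg$ vanishes on $K$. So it descends to a map $E\to\reg$. The value of this map at $x$ is $\ell$, because $v_x(x)=s(x)$. Hence $a_x\le h$, and $\rank C\le(n-1)h$.
\end{proof}

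Theorem \ref{thm:Krug} and Propositions \ref{prop:top} and \ref{prop:bottom} prove parts (ii) and (iii) of Theorem \ref{thm:stab}.

\subsection{The embedding}

Here, stable bundles can have strictly semistable images, so Proposition \ref{prop:crit} does not apply. Instead, we compose with a restriction morphism.

\begin{proof}[Proof of Theorem \ref{thm:main} for $\mu\in\{-1,n-1\}$]
Let $E$ be semistable of slope $\mu$. By the last two subsections, $E^{[n]}$ has a filtration whose factors are stable vector bundles of the same slope with classes in $\mathsf K$. By Lemma \ref{lem:Hilb}, it is Gieseker semistable, and these are its Jordan--H\"older factors. So we get a morphism $\phi\colon\oM_X(r,d)\to\oM_{X^{(n)}}$.

Let $\fN$ be the stack of Gieseker semistable sheaves with the Hilbert polynomial of $E^{[n]}$, and let $\pi$ be the map to its moduli space. For reduced $D\in X^{(n-1)}$, let $\fN_D\subset\fN$ be the open substack of locally free sheaves $\cG$ with $\cG_D$ semistable. As $\pi$ is closed, the complement $\cV_D$ of $\pi(\fN\setminus\fN_D)$ is open. The assignment $\cG\mapsto\cG_D$ descends to a morphism
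\[
\res_D\colon\cV_D\to\oM_X\bigl(nr,d-(n-1)r\bigr)\,.
\]
A point lies in $\cV_D$ as soon as its polystable representative lies in $\fN_D$, since every other representative specialises to that one. By \eqref{eq:a} or \eqref{eq:b}, the bundle $E^{[n]}_D$ is semistable. Hence, so are the restrictions of the Jordan--H\"older factors of $E^{[n]}$. Thus, the image of $\phi$ lies in $\cV_D$.

The same sequences show that $\res_D\circ\,\phi$ is given on closed points by
\[
[E]\mapsto\bigl[E(-D)\oplus\reg^{\oplus(n-1)r}\bigr]\ \text{ for }\mu=n-1\,,\qquad[E]\mapsto\Bigl[E\oplus\bigoplus_{x\in D}\reg(-x)^{\oplus r}\Bigr]\ \text{ for }\mu=-1\,.
\]
As $\oM_X(r,d)$ is reduced, this describes $\res_D\circ\,\phi$ as a morphism. Write it as $[E]\mapsto[E'\oplus B]$, where $E'$ is $E(-D)$ or $E$, and $B$ is a fixed polystable bundle. It is injective on closed points.

Given a polystable $E$, we can choose $D$ such that $E'$ and $B$ have no stable summand in common, because $g\ge1$. Then $\Aut(E'\oplus B)=\Aut(E)\times\Aut(B)$. Furthermore, $\Ext^1(E,E)$ is a direct summand of $\Ext^1(E'\oplus B,E'\oplus B)$. Apply Lemma \ref{lem:unram}, taking for $\fM$ the product of the stack of semistable bundles on $X$ with the classifying stack of $\Aut(B)$. It shows that $\res_D\circ\,\phi$, and hence $\phi$, is injective on the tangent space at $[E]$. This proves part (i). Part (iii) follows since $\cU(r,d)$ is the preimage of $\cM_{X^{(n)}}$.
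\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Existence of stable tautological bundles}

The stack of coherent sheaves of given positive rank and given degree on $X$ is smooth and irreducible; see \cite[App.\ A]{Hof}. Its general member is stable if $g\ge2$, or if rank and degree are coprime. The general member also has $\Ho^0=0$ or $\Ho^1=0$. Indeed, this holds for a sum of general line bundles whose degrees differ by at most one.

In the next two lemmas, $g\ge2$, and we consider bundles $F$ of rank $r$ and degree $e=r(g-1)+k$, so that $\chi(F)=k$. The first lemma is a form of the known existence results for $k<r$; see \cite{BGMN,BGMMN}. For existence results with $k>r$ on a general curve, see \cite{Tei}. We need the second lemma on every curve.

\begin{lemma}\label{lem:few}
Let $0<k<r$ and $0<\alpha<\alpha_1:=\frac e{r-k}$. There is an $F$ with $\Ho^1(F)=0$ such that $(F,\Ho^0(F))$ is $\alpha$-stable.
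\end{lemma}

\begin{proof}
Let $F_0$ be the sum of $k$ non-special line bundles of degree $g$ and $r-k$ non-special line bundles of degree $g-1$. Its sections give an extension $0\to\reg^{\oplus k}\to F_0\to Q_0\to0$. Choose a flat family $Q_t$ over a smooth affine curve which contains $Q_0$ and whose general member is stable. The groups $\Ext^2$ vanish on the fibres, so $\Ext^1$ commutes with base change, and the extension extends over the family. For general $t$, we obtain
\[
0\to\reg^{\oplus k}\to F_t\to Q_t\to0
\]
with $Q_t$ stable of slope $\alpha_1$ and $\Ho^1(F_t)=0$. Then $(F_t,\Ho^0(F_t))$ is an extension of $(Q_t,0)$ by $(\reg,\IC)^{\oplus k}$. Both have $\alpha_1$-slope $\alpha_1$, so the extension is $\alpha_1$-semistable.

By openness and irreducibility, a general $F$ is stable, has $\Ho^1(F)=0$, and $(F,\Ho^0(F))$ is $\alpha_1$-semistable. The inequalities defining $\alpha$-stability are affine in $\alpha$. They hold strictly at $0$ and weakly at $\alpha_1$, hence strictly in between.
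\end{proof}

\begin{lemma}\label{lem:many}
Let $k\ge r$. There is an $F$ with $\Ho^1(F)=0$ such that $(F,\Ho^0(F))$ is $\alpha$-stable for all $\alpha>0$.
\end{lemma}

\begin{proof}
Put $\nu=k/r\ge1$, and call a subbundle $S\subset F$ \emph{bad} if $\ho^0(S)>\nu\rank S$. It suffices to find a stable $F$ with $\Ho^1(F)=0$ and no bad subbundle. A bad subbundle $S$ of minimal rank is generically generated. It also has $\Ho^0(S^\vee)=0$, since the kernel of a non-zero map $S\to\reg$ would again be bad.

Let $T$ be a smooth variety carrying a family of stable bundles $F$ with $\Ho^1(F)=0$ and with surjective Kodaira--Spencer maps. Assume that every member has a bad subbundle. Then there is a smooth locally closed subvariety $Z$ of the relative Quot scheme which dominates $T$ and has the following properties. Its points are generically generated bad subbundles $S$ with $\Ho^0(S^\vee)=0$, and $s=\rank S$, $b=\deg S$ and $h=\ho^0(S)$ are constant on it. By Lemma \ref{lem:gg}(iii),
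\begin{equation}\label{eq:bh}
b\ge h>\nu s\,.
\end{equation}
By generic smoothness, there is a point $i\colon S\hookrightarrow F$ of $Z$ at which the differential of $Z\to T$ is surjective. As $h$ is constant, all sections of $S$ extend locally over $Z$. So, for every $\zeta\in\Ext^1(F,F)$, there is an $\eta\in\Ext^1(S,S)$ with $i\circ\eta=\zeta\circ i$ and $\eta\circ w=0$ for all $w\in\Ho^0(S)$.

Fix an injection $\reg^{\oplus s}\to S$. Since $X$ is a curve, the maps
\[
\Ext^1(F,F)\to\Ext^1(S,F)\quad,\quad\Ext^1(S,S)\to\Ext^1(\reg^{\oplus s},S)
\]
are surjective. Let $V$ be the kernel of the second one. By the previous paragraph, $V$ surjects onto $\Ext^1(S,F)$. Riemann--Roch gives
\[
\dim V=\hom(S,S)+s(b-h)\quad,\quad\ext^1(S,F)=\hom(S,F)+r(b-\nu s)\,.
\]
As $\hom(S,S)\le\hom(S,F)$, we get $r(b-\nu s)\le s(b-h)$. This contradicts \eqref{eq:bh}, because $s\le r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
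For $g\ge2$, the second range of the theorem lies in $(g-2,g-1)$. For $g=1$, it is $[-1,0)$. Both ranges lie in $[-1,n-1]$, and outside this interval Theorem \ref{thm:Krug} applies. By Theorem \ref{thm:stab}, $\cU(r,d)$ is empty for $\mu=n-1$ exactly if $n-1>g-1$, and for $\mu=-1$ exactly if $g=1$. It is also empty for $g-1<\mu<n-1$. All of this agrees with the assertion.

There remains the case $-1<\mu<n-1$ with $k=r(g-1)-d\ge0$. By Theorem \ref{thm:stab}(i), we have to decide whether there is an $F$ with $\Ho^1(F)=0$ and $(F,\Ho^0(F))$ $\alpha$-stable. For $k=0$, a general $F$ will do. Let $k>0$, that is, $\mu<g-1$. Since $1+\alpha=n/(\mu+1)$, we have
\[
\alpha\ge\lambda\iff n(g-1)\le(n-g)(\mu+1)\iff n>g\ \text{ and }\ \mu\ge g-2+\frac{g(g-1)}{n-g}\,.
\]
Together with $\mu<g-1$, the last condition forces $n>g^2$. So $\alpha\ge\lambda$ holds exactly in the second range.

If $\alpha\ge\lambda$, then $g-2<\mu<g-1$, so $r\ge2$. A non-zero section of $F$ generates a subsystem of rank one and of $\alpha$-slope at least $\alpha\ge\lambda$. Hence, no such $F$ exists.

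If $\alpha<\lambda$, then $(r-k)\alpha<e$ by \eqref{eq:slope}. Moreover $g\ge2$, since $\lambda=\alpha+1-n$ for $g=1$. So Lemma \ref{lem:few} or Lemma \ref{lem:many} provides $F$.
\end{proof}

\section{Extension groups of tautological bundles}

Let $\mathsf T\colon\D(X)\to\D(X^{(n)})$ be the Fourier--Mukai transform with kernel $\reg_\Xi$, so that $\mathsf TE=E^{[n]}$. Its right adjoint $\mathsf R$ has the kernel $q^*\omega\otimes[\reg\to\reg(\Xi)]$, placed in degrees $-1$ and $0$. We compute $\mathsf{RT}$. For punctual Quot schemes of bundles of rank at least two, the corresponding composition is computed in \cite{Kquot} and used there for reconstruction.

\subsection{The kernel of the composition}

The bundle $R^1\pr_{1*}\reg(\Delta)$ is the quotient of $\Ho^1(\reg)\otimes\reg$ with fibres $\Ho^1(\reg(x))=\Ho^0(\omega(-x))^\vee$, so it is $N$. The long exact sequence of $0\to\reg\to\reg(\Delta)\to\Delta_*\omega^{-1}\to0$ gives
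\[
0\to\omega^{-1}\xrightarrow b\Ho^1(\reg)\otimes\reg\xrightarrow vN\to0\,,
\]
and exterior powers of this sequence give \eqref{eq:Koszul}. Let $\delta$ be the canonical section of $\reg(\Delta)$. On $X\times X$, we consider the complexes
\[
\cK_k:=\Bigl[\pr_1^*\bigl(\omega\otimes\wedge^k\Ho^1(\reg)\bigr)\xrightarrow{\ \wedge^kv\,\otimes\,\delta\ }\pr_1^*\bigl(\omega\otimes\wedge^kN\bigr)(\Delta)\Bigr]
\]
in degrees $-1$ and $0$. The image of the differential is $\pr_1^*(\omega\otimes\wedge^kN)$. Hence
\begin{equation}\label{eq:HK}
\cH^{-1}(\cK_k)\cong\pr_1^*\wedge^{k-1}N\quad,\quad\cH^0(\cK_k)\cong\Delta_*\wedge^kN\,.
\end{equation}
In particular, $\cK_0\cong\reg_\Delta$.

\begin{prop}\label{prop:RT}
The functor $\mathsf{RT}$ is the Fourier--Mukai transform from the second to the first factor of $X\times X$ with kernel $\bigoplus_{k=0}^{n-1}\cK_k[-k]$.
\end{prop}

\begin{proof}
Let $\Xi_1,\Xi_2\subset X\times X\times X^{(n)}$ be the two pull-backs of $\Xi$. The kernel of $\mathsf{RT}$ is the derived push-forward to $X\times X$ of $\pr_1^*\omega\otimes[\reg\to\reg(\Xi_1)]_{|\Xi_2}$. Let $\Xi'\subset X\times X^{(n-1)}$ be the universal divisor, and let $q'\colon X\times X^{(n-1)}\to X$ be the projection. Under $\Xi_2\cong X\times X\times X^{(n-1)}$, the divisor $\Xi_1$ restricts to the sum of the pull-backs of $\Delta$ and $\Xi'$, the latter from the first and third factor. By base change and the projection formula, the kernel is the cone of $\pr_1^*(\id_\omega\otimes u)\otimes\delta$, where
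\[
u\colon Rq'_*\reg\to Rq'_*\reg(\Xi')
\]
is the natural map.

The pull-back of $\reg(\Xi')$ to $X\times X^{n-1}$ is the tensor product of $n-1$ pull-backs of $\reg(\Delta)$. Its natural $\mathfrak S_{n-1}$-linearisation is the one permuting the factors, since both fix the canonical section. The K\"unneth formula over $X$ therefore identifies $u$ with the symmetric power $S^{n-1}u_1$ of the map $u_1$ in the exact triangle
\[
\omega^{-1}[-1]\xrightarrow{(a,b)}\reg\oplus\bigl(\Ho^1(\reg)\otimes\reg\bigr)[-1]\xrightarrow{u_1}R\pr_{1*}\reg(\Delta)\to\omega^{-1}\,.
\]
Here, $S^{n-1}$ is the endofunctor of $\D(X)$ given by the image of the symmetrising idempotent on the tensor power, and $a\in\Ext^1(\omega^{-1},\reg)$.

Since $\Ext^2(N,\reg)=0$, the class $a$ factors through $b$. So an automorphism of the second term turns $(a,b)$ into $(0,b)$. It follows that $u_1$ is isomorphic to $\id_\reg\oplus\,v[-1]$. Taking symmetric powers gives $u\cong\bigoplus_{k=0}^{n-1}(\wedge^kv)[-k]$, which proves the assertion.
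\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:Ext}]
By adjunction and Proposition \ref{prop:RT},
\[
\Ext^*(E^{[n]},F^{[n]})\cong\bigoplus_{k=0}^{n-1}\Ho^*\bigl(X\times X,(E^\vee\boxtimes F)\otimes\cK_k\bigr)[-k]\,.
\]
By \eqref{eq:HK}, the two cohomology sheaves of $(E^\vee\boxtimes F)\otimes\cK_k$ have the cohomology groups $\Ext^*(E,\wedge^{k-1}N)\otimes\Ho^*(F)$ and $\Ext^*(E,F\otimes\wedge^kN)$. The boundary map of the truncation triangle goes from the latter to the former and raises the degree by two. So it has only one component,
\[
\Hom(E,F\otimes\wedge^kN)\to\Ext^1(E,\wedge^{k-1}N)\otimes\Ho^1(F)\,.
\]
We show that this is $\partial_k$ up to sign. Pair it with $t\in\Hom(F,\omega)$. By naturality in $F$, we may assume that $F=\omega$ and $t=\id$. Put $G=E^\vee\otimes\omega\otimes\wedge^kN$. Up to sign, the boundary map is the connecting map of Lemma \ref{lem:diag}, followed by the connecting map induced by \eqref{eq:Koszul} on the first factor. The first one sends $f$ to $f\otimes\tau$ modulo $\Ho^1(G)\otimes\Ho^0(\omega)$. The second one kills $\Ho^1(G)\otimes\Ho^0(\omega)$ and sends $f\otimes\tau$ to $(\varepsilon_k\circ f)\otimes\tau$.
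\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:faithful}]
Since $\cK_0\cong\reg_\Delta$, we have $\mathsf{RT}\cong\id\oplus\,\Psi$ for a functor $\Psi$. Let $F$ be a vector bundle. By \eqref{eq:HK}, the complex $\Psi F$ lies in non-negative degrees, and $\cH^0(\Psi F)\cong\Ho^0(F)\otimes\reg$. This last sheaf comes from the summand $k=1$.

The unit of adjunction, followed by the projection $\mathsf{RT}\to\id$, is an endomorphism of the identity functor of $\VB(X)$. Any two line bundles receive non-zero maps from a third, and every bundle is a quotient of a sum of line bundles. So this endomorphism is a scalar $c$. If $F$ is a line bundle of negative degree, then $\Hom(F,\Psi F)=0$, while the unit $F\to\mathsf{RT}F$ is non-zero. Hence $c\neq0$. So the unit is a split monomorphism for every $F$, and
\[
\Ext^*(E,F)\to\Ext^*(E,\mathsf{RT}F)\cong\Ext^*(E^{[n]},F^{[n]})
\]
is injective.

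Finally, let $E^{[n]}\cong F^{[n]}$. Applying $\cH^0\circ\mathsf R$ gives
\[
E\oplus\bigl(\Ho^0(E)\otimes\reg\bigr)\cong F\oplus\bigl(\Ho^0(F)\otimes\reg\bigr)\,.
\]
Taking global sections shows that $\ho^0(E)=\ho^0(F)$. So $E\cong F$ by the Krull--Schmidt theorem \cite{Ati}.
\end{proof}

\end{document}
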